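\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\bfw{{\bf w}}
\def\cald{{\mathcal D}}

\begin{document}

\title[Finiteness for Toric Contact Joins]{Finiteness of Diffeomorphism Types for Toric Contact Joins without Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and T{\o}nnesen-Friedman showed that the joins $S^{2p+1}\star_{l_1,l_2}S^3_\bfw$ fall into finitely many diffeomorphism types as $l_2$ varies, and so obtained simply connected manifolds with infinitely many inequivalent toric contact structures. Their proof depends on Sullivan's classification of manifolds up to finite ambiguity. We give a direct proof. All of these joins have highly connected maps to a single $3$-sphere bundle over a projective space. This determines their cohomology ring, and it reduces finiteness to the pigeonhole principle and the construction of one $h$-cobordism.
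\end{abstract}

\maketitle

\section{Introduction}

A contact manifold of dimension $2d+1$ is toric if a torus of dimension $d+1$ acts on it effectively by contact transformations. It is of Reeb type if the Lie algebra of the torus contains the Reeb field of some contact form. Such manifolds are classified equivariantly by their moment cones \cite{BG00,Ler03}, but it is hard to tell from two cones whether the underlying manifolds are diffeomorphic. The aim of this note is to give a simpler proof of the following result in this direction, which is Theorem 1.1 of Boyer and T{\o}nnesen-Friedman \cite{BoTo14}.

\begin{theorem}\label{main}
Let $p\geq 2$, and let $l_1,l_2,w_1,w_2$ be positive integers with $\gcd(l_2,l_1w_i)=\gcd(w_1,w_2)=1$. Put $M_{l_1,l_2,\bfw}=S^{2p+1}\star_{l_1,l_2}S^3_\bfw$.
\begin{enumerate}
\item $M_{l_1,l_2,\bfw}$ is a simply connected toric contact manifold of Reeb type of dimension $2p+3$, and
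$$H^*(M_{l_1,l_2,\bfw},\bbz)\cong\bbz[x,y]/(w_1w_2l_1^2x^2,\,x^{p+1},\,x^2y,\,y^2)$$
with $\deg x=2$ and $\deg y=2p+1$.
\item For fixed $p,l_1,\bfw$, these manifolds represent finitely many diffeomorphism types.
\item For every $p,l_1,\bfw$, one of these types carries infinitely many toric contact structures of Reeb type, no two of which are contactomorphic.
\end{enumerate}
\end{theorem}

The substance lies in (2). The proof in \cite{BoTo14} follows that of Wang and Ziller \cite{WaZi90} for $\bfw=(1,1)$: the manifolds are formal, their rational Pontrjagin classes vanish, and Theorem 13.1 of Sullivan \cite{Sul77} applies. The deduction is short because that theorem does the work. It first bounds the number of homotopy types by means of minimal models, lattices and arithmetic groups, and then passes to diffeomorphism types by Browder--Novikov theory. Kreck and Triantafillou \cite{KrTr91} simplified Sullivan's invariants using Kreck's modified surgery \cite{Kre99}, but their theorem also goes through minimal models and formality.

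For the joins, the first of Sullivan's two steps can be left out. We write down one manifold $B$, independent of $l_2$, to which every $M_{l_1,l_2,\bfw}$ has a $(2p+1)$-connected map, and from which its stable tangent bundle is pulled back. There are finitely many stable bundles over $B$, and finitely many bordism classes of dimension $2p+3$ for each bundle. Of the second step we then need only that bordant joins differ by a homotopy sphere, and we prove this directly in Lemma \ref{hcob}. So the proof uses no minimal models, no homotopy classification and no surgery obstruction theory. The classical facts that it does use are stated in Section \ref{tools}. All of them already underlie Sullivan's second step.

The bordism method is not ours. Lemma \ref{hcob} is a version of Novikov's argument for homotopy equivalences \cite{Nov64}, and the insight that a sufficiently connected map can replace a homotopy equivalence is Kreck's \cite{Kre99,KrTr91}. Kreck's method was applied to the homogeneous $7$-dimensional joins in \cite{KS88}, and it is used in \cite{LOS10} to bound a number of diffeomorphism types by the size of a finite group of bordism classes. The closest recent work is that of Shen and Su \cite{ShSu26}, who use it to classify linear circle quotients of products of two spheres of equal odd dimension. What we contribute is the observation that $B$ serves for all $l_2$ at once, and the resulting short proof.

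Statement (2) concerns the joins, as does the finiteness theorem in Section 4 of \cite{BoTo14}. The wording of Theorem 1.1 there could also be taken to cover all closed simply connected manifolds with the given cohomology ring, and Section \ref{other} adds the short argument needed for that reading. We do not revisit the results of \cite{BoTo14} on Sasaki metrics.

Manifolds are smooth and coefficients are integral. A map is \emph{$m$-connected} if it is bijective on $\pi_j$ for $j<m$ and surjective on $\pi_m$.

\section{The Join as a Circle Quotient}\label{join}

Fix $p,l_1,\bfw$, and write
$$k=l_2,\qquad a_i=l_1w_i,\qquad N=a_1a_2=w_1w_2l_1^2.$$
Let $S^1$ act on $\bbc^{p+1}\times\bbc^2$ by $t\cdot(u,z)=(t^ku,\,t^{-a_1}z_1,\,t^{-a_2}z_2)$. Put
$$\mu_1=k|u|^2,\qquad \mu_2=a_1|z_1|^2+a_2|z_2|^2,$$
and let $Z_1\subset\bbc^{p+1}$ and $Z_2\subset\bbc^2$ be the level sets $\mu_i=1$. Radial projection identifies them equivariantly with $S^{2p+1}$ and $S^3$. The action on $Z_1\times Z_2$ is free because $\gcd(k,a_i)=1$, and the join is
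$$M_k=M_{l_1,l_2,\bfw}=(Z_1\times Z_2)/S^1.$$
It is simply connected by the homotopy sequence of this circle bundle.

On the quotient of any free circle action, $L$ will denote the complex line bundle associated with the representation of weight one, and $x=c_1(L)$. Maps induced by equivariant maps pull $L$ back to $L$.

\subsection{The Contact Structure}
On each of $\bbc^{p+1}$ and $\bbc^2$ let $\lambda_i=\sum r_j^2d\theta_j$ in polar coordinates, and let $\rho_i$ be the radial field. Let $R_1$ and $R_2$ generate the rotations with weights $(k,\dots,k)$ and $(a_1,a_2)$. Then
$$\lambda_i(R_i)=\mu_i,\qquad d\lambda_i(R_i,\cdot)=-d\mu_i,\qquad d\lambda_i(\rho_i,\cdot)=2\lambda_i.$$
So along $Z_i$ the invariant fields $\rho_i,R_i$ span a symplectic plane, whose symplectic complement is $\cald_i=TZ_i\cap\ker\lambda_i$.

Our circle action is generated by $R_1-R_2$. On $Z_1\times Z_2$ the invariant form $\lambda_1+\lambda_2$ has kernel $\cald_1\oplus\cald_2\oplus\bbr(R_1-R_2)$. It therefore descends to a contact form $\eta$ on $M_k$, with contact bundle $\cald=(\cald_1\oplus\cald_2)/S^1$ and with Reeb field induced by $R_1$. Under radial projection $l_1l_2\eta$ becomes the contact form of \cite{BoTo14}. The coordinate rotations give an action of the $(p+2)$-torus $T^{p+3}/S^1$ which preserves $\eta$, contains the Reeb flow, and is free where no coordinate vanishes. Thus $(M_k,\cald)$ is toric of Reeb type.

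\subsection{The Contact Bundle}
Adding the two planes spanned by $\rho_i,R_i$ to $\cald_1\oplus\cald_2$ gives all of $\bbc^{p+1}\times\bbc^2$. On $M_k$ this reads
\begin{equation}\label{bundle}
\cald\oplus\underline{\bbc}^2\cong (L^{k})^{\oplus(p+1)}\oplus L^{-a_1}\oplus L^{-a_2}
\end{equation}
as symplectic, and hence as complex, vector bundles. Since $TM_k=\cald\oplus\underline{\bbr}$, the right side is also the stable tangent bundle.

\section{The Topology of the Joins}

\subsection{A Common Target}
Give $S^{2p+5}$ the Hopf action, and set
$$B=(S^{2p+5}\times Z_2)/S^1.$$
This closed simply connected manifold does not depend on $k$. (For $l_1=1$ it is a finite approximation to the orbifold classifying space used in \cite{BoTo14} to compute cohomology.) It is the sphere bundle of $L^{-a_1}\oplus L^{-a_2}$ over $\bbc\bbp^{p+2}$, whose Euler class is $Nx^2$. The Gysin sequence gives
\begin{equation}\label{cohB}
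H^{\rm even}(B)=\bbz[x]/(Nx^2,x^{p+3}),\qquad H^j(B)=0\ \text{ for odd } j\leq 2p+3.
\end{equation}

\begin{lemma}\label{target}
For every $k$ there is a $(2p+1)$-connected map $f_k:M_k\to B$ with $f_k^*L\cong L$.
\end{lemma}

\begin{proof}
The manifold $E=(S^{2p+5}\times Z_1\times Z_2)/S^1$ fibers over $M_k$ with fiber $S^{2p+5}$, and over $B$ with fiber $S^{2p+1}$. Since $\dim M_k=2p+3$, the first fibration has a section, and this section is bijective on $\pi_j$ for $j\leq 2p+4$. The second projection is $(2p+1)$-connected. Let $f_k$ be the section followed by the second projection. Both projections pull $L$ back to the bundle $L$ of $E$, so $f_k^*L\cong L$.
\end{proof}

\subsection{The Cohomology Ring}
By Lemma \ref{target} and \eqref{cohB}, the ring $H^*(M_k)$ agrees with $\bbz[x]/(Nx^2)$ through degree $2p$. Poincar\'e duality supplies the three remaining degrees. The group $H^{2p+1}\cong H_2\cong\bbz$ has a generator $y$, the group $H^{2p+2}\cong H_1$ is zero, and $xy$ generates $H^{2p+3}$. The classes $x^{p+1}$, $x^2y$ and $y^2$ lie in zero groups. Hence
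$$H^*(M_k)\cong\bbz[x,y]/(Nx^2,x^{p+1},x^2y,y^2).$$
Together with Section \ref{join}, this proves part (1) of Theorem \ref{main}.

\subsection{The First Chern Class}
By \eqref{bundle} we have $c_1(\cald)=((p+1)k-a_1-a_2)x$. A contactomorphism multiplies $\eta$, and so also $d\eta|_\cald$, by a nowhere vanishing function. It therefore preserves $c_1(\cald)$ up to sign. As $x$ generates $H^2(M_k)\cong\bbz$, the number
\begin{equation}\label{c1}
|(p+1)k-a_1-a_2|
\end{equation}
is an invariant of the contact structure.

\section{The Diffeomorphism Types}

\subsection{Classical Tools}\label{tools}
Besides basic algebraic topology, general position and the Pontrjagin--Thom construction, we use the following facts.

\begin{enumerate}
\item[(a)] The group $\pi_j(BO)$ is finite unless $4$ divides $j$ \cite{Bot59}.
\item[(b)] If $T$ is a finite $(m-1)$-connected complex with $m\geq2$, the Hurewicz map $\pi_j(T)\to H_j(T)$ has finite kernel for $j<2m-1$ (Serre; see \cite[Theorem 18.3]{MiSt74}).
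\item[(c)] Let $F$ map a compact $2q$-manifold $W$, $q\geq 2$, to a finite connected complex, and suppose that the stable normal bundle of $W$ is a pullback under $F$. Then surgeries below the middle dimension make $F$ $q$-connected, without changing $\partial W$ or $F|_{\partial W}$ (\cite[Theorem 1.2]{Wal99}, \cite[Proposition 4]{Kre99}).
\item[(d)] A cobordism $(V;V_0,V_1)$ of dimension at least $6$, with $V,V_0,V_1$ simply connected and $H_*(V,V_0)=0$, is a product (Smale; see \cite[Theorem 9.1]{Mil65}).
\item[(e)] In each dimension $n\geq5$ there are finitely many oriented homotopy spheres up to diffeomorphism \cite{KeMi63}.
\end{enumerate}

\subsection{From a Bordism to an $h$-Cobordism}
The plan is to collect all the relative homology of a bordism in one piece bounded by a homotopy sphere, and then to cut that piece out. The piece is built as in Wall's theory of thickenings \cite{Wal66}.

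\begin{lemma}\label{hcob}
Let $q\geq3$, and let $W$ be a compact $2q$-manifold with $\partial W=Q_0\sqcup Q_1$. Let $F:W\to X$ be a $q$-connected map to a simply connected complex, whose restrictions to $Q_0$ and $Q_1$ are $(q+1)$-connected. Then $Q_1$ is diffeomorphic to $Q_0\#\Sigma$ for some homotopy sphere $\Sigma$.
\end{lemma}

\begin{proof}
The manifolds $W,Q_0,Q_1$ are simply connected. Replace $X$ by the mapping cylinder of $F$.

\emph{The homology.} Since $H_j(X,Q_i)=0$ for $j\leq q+1$, the boundary map of the triple $(X,W,Q_i)$ is an isomorphism
$$H_{j+1}(X,W)\cong H_j(W,Q_i)\qquad\text{for } j\leq q.$$
It follows that $H_j(W,Q_i)=0$ for $j<q$, and that the subgroup $K=\partial H_{q+1}(X,W)$ of $H_q(W)$ maps isomorphically onto $H_q(W,Q_i)$ for both values of $i$. The duality $H_j(W,Q_0)\cong H^{2q-j}(W,Q_1)$ now shows that $H_j(W,Q_0)=0$ for $j>q$, and that $K$ is free with unimodular intersection form. Every element of $K$ is represented by a sphere, because $\pi_{q+1}(X,W)\cong H_{q+1}(X,W)$ by the Hurewicz theorem.

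\emph{The piece.} Represent a basis of $K$ by immersed $q$-spheres in the interior of $W$, with only transverse double points, and join each sphere by an arc to a base point. The union $Y$ is homotopy equivalent to a wedge of these spheres and some circles. Let $P_0$ be a smooth closed regular neighborhood of $Y$. Since $Y$ has codimension at least $3$, deleting it changes neither $\pi_1(P_0)$ nor $\pi_1(W)$. So $\partial P_0$ is connected, $\pi_1(\partial P_0)\cong\pi_1(P_0)$ is free, and $W\setminus\operatorname{int}P_0$ is simply connected.

Choose disjoint circles in $\partial P_0$ representing a free basis of its fundamental group. As $2q>4$, they bound disjoint properly embedded discs in $W\setminus\operatorname{int}P_0$. Add tubular neighborhoods of these discs to $P_0$, and call the result $P$. The discs kill the circles of the wedge and create no homology. Thus $P$ and $\Sigma=\partial P$ are simply connected, and the reduced homology of $P$ lies in degree $q$ and maps isomorphically onto $K$. Unimodularity says that $H_q(P)\to H_q(P,\Sigma)$ is an isomorphism. By duality and the sequence of the pair, $\Sigma$ is a homology sphere, and hence a homotopy sphere.

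\emph{The cut.} Join $P$ to a collar of $Q_0$ by a thickened arc. This gives a submanifold $A\simeq Q_0\vee P$ with $\partial A=Q_0\sqcup(Q_0\#\Sigma)$. The closure $V$ of $W\setminus A$ is a cobordism from $Q_0\#\Sigma$ to $Q_1$, and it is simply connected by van Kampen's theorem. The map $H_*(A,Q_0)\to H_*(W,Q_0)$ is an isomorphism by the first two steps. So $H_*(V,Q_0\#\Sigma)\cong H_*(W,A)=0$, and (d) finishes the proof.
\end{proof}

\subsection{Counting Bordism Classes}

\begin{proposition}\label{count}
Let $n=2q-1\geq5$. Let $X$ be a finite simply connected complex with $H^{4j}(X)$ finite for all $j\geq1$, and let $h\in H_n(X)$. Up to diffeomorphism, only finitely many closed oriented $n$-manifolds $M$ have a $(q+1)$-connected map $f:M\to X$ such that $f_*[M]=h$ and $TM$ is stably a pullback under $f$.
\end{proposition}

\begin{proof}
By (a), the groups $H^j(X,\pi_j(BO))$ are finite for all $j\geq1$. So by obstruction theory $X$ carries finitely many stable vector bundles. We may therefore fix an oriented bundle $\nu$ over $X$ of rank $m\geq n+2$, and consider only those $M\subset S^{n+m}$ whose normal bundle is isomorphic to $f^*\nu$.

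The Pontrjagin--Thom construction assigns to each of them an element of $\pi_{n+m}(T)$, where $T$ is the Thom space of $\nu$. The Hurewicz image of this element is $\pm h\in H_n(X)\cong H_{n+m}(T)$. By (b), only finitely many elements occur. If $(M,f)$ and $(M',f')$ give the same element, there is a bordism $F:W\to X$ between them with normal bundle $F^*\nu$. By (c) we can take $F$ to be $q$-connected, and then $M'\cong M\#\Sigma$ by Lemma \ref{hcob}. So by (e) each element accounts for finitely many diffeomorphism types.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{main}]
Take $X=B$ and $q=p+2$, so that $n=2p+3$. By \eqref{cohB} the groups $H^{4j}(B)$ with $j\geq1$ are finite, and so is $H_n(B)$. The maps $f_k$ of Lemma \ref{target} are $(q+1)$-connected, since $2p+1\geq p+3$ for $p\geq2$. By \eqref{bundle}, $TM_k$ is stably a pullback under $f_k$. Applying Proposition \ref{count} to each of the finitely many $h\in H_n(B)$ gives (2).

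Infinitely many $k$ are prime to $N$, so by (2) infinitely many of the $M_k$ are diffeomorphic to a single manifold. Each value of the invariant \eqref{c1} comes from at most two values of $k$. This gives (3).
\end{proof}

\begin{remark}
The last paragraph applies to any infinite set of $k$ prime to $N$. Since the second Stiefel--Whitney class is $c_1(\cald)$ modulo $2$, we get both spin and non-spin examples in every dimension, already for $l_1=1$. Even $k$ with $\bfw=(1,1)$ gives spin manifolds. Odd $k$ gives non-spin manifolds if we take $\bfw=(1,1)$ for $p$ even and $\bfw=(2,1)$ for $p$ odd.
\end{remark}

\section{Other Manifolds with the Same Cohomology}\label{other}

The proof of Theorem \ref{main} is complete. For manifolds that are not given as joins, a count of attaching maps takes the place of Lemma \ref{target}. We use three results of Serre \cite{Ser53}. Finite simply connected complexes have finitely generated homotopy groups. A rational homology equivalence between such complexes is an isomorphism on $\pi_*\otimes\bbq$. The group $\pi_j(S^m)$ is finite unless $j=m$, or $m$ is even and $j=2m-1$.

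\begin{theorem}
For fixed $p\geq 2$ and $N\geq1$, the closed simply connected manifolds with the cohomology ring $\bbz[x,y]/(Nx^2,x^{p+1},x^2y,y^2)$ of Theorem \ref{main} represent finitely many diffeomorphism types.
\end{theorem}

\begin{proof}
Apply Proposition \ref{count} with $X$ one of these manifolds, $h=[X]$, and $f$ a homotopy equivalence. It shows that each homotopy type contains finitely many diffeomorphism types, so it remains to count homotopy types.

By the homology decomposition \cite[Theorem 4H.3]{Hat02}, a simply connected complex is built up to homotopy by attaching, for $i=2,3,\dots$ in turn, the cone on a Moore space $M(H_i,i-1)$. In our case one starts with $S^2$, attaches cones on $S^j\cup_Ne^{j+1}$ for $j=2,4,\dots,2p-2$, then attaches a $(2p+1)$-cell, and finally a $(2p+3)$-cell. We check that each attaching map lies in a finite set of homotopy classes.

For a finite simply connected complex $C$, the group $[S^j\cup_Ne^{j+1},C]$ is an extension of the $N$-torsion of $\pi_j(C)$ by $\pi_{j+1}(C)/N\pi_{j+1}(C)$, so it is finite. Now let $C$ be the complex obtained once all these cones are attached. The inclusion $S^2\subset C$ is a rational homology equivalence and $2p\geq4$, so $\pi_{2p}(C)$ is finite. This leaves finitely many choices for $C'=C\cup e^{2p+1}$.

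Since the cell $e^{2p+1}$ is attached by a map of finite order, there is a rational homology equivalence $S^2\vee S^{2p+1}\to C'$. Hence $\pi_{2p+2}(C')$ has the same rank as
$$\pi_{2p+2}(S^2\vee S^{2p+1})\cong\pi_{2p+2}(S^2)\oplus\pi_{2p+2}(S^{2p+1})\oplus\bbz,$$
which is one. Fix generators $x$ of $H^2(C')$ and $y$ of $H^{2p+1}(C')$. For $\varphi\in\pi_{2p+2}(C')$, let $c(\varphi)$ be the value of $xy$ on the top cell of $C'\cup_\varphi e^{2p+3}$. As for the Hopf invariant, pinching the top cell shows that $c$ is a homomorphism to $\bbz$. For a manifold, Poincar\'e duality forces $c(\varphi)=\pm1$. A nonzero homomorphism from a finitely generated abelian group of rank one to $\bbz$ has finite fibers, so there are finitely many such $\varphi$.
\end{proof}

\end{document}
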